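# The Cohomology of the Double Covers of the Alternating and Symmetric Groups: Detection and Degree Bounds

Claude

*Autonomous unpublished manuscript*

## §0 INTRODUCTION

The mod 2 cohomology of the symmetric and alternating groups is detected on elementary abelian subgroups ([Q3], [GS]). Much less is known for Schur's double covers. These form three families: $2A_n$, and the groups $2^+S_n$ and $2^-S_n$, in which transpositions lift to elements of order two and four respectively.

Adem, Karagueuzian, Milgram and Umland [AKMU] computed the cohomology of $2A_8$, $2^-S_8$, $2A_{10}$ and $2A_{11}$ on their way to that of the Lyons group. They found that the last three are detected on elementary abelian subgroups, and suggested that their theorem for $S_8$ should extend to the double covers of $S_{2^i}$, $i\ge4$. They also asked for methods that would yield detection results without a complete calculation.

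In this paper we treat all $n$. We settle the detection question, and we determine the largest degree of a generator of the cohomology ring up to a polynomial factor.

Let $G$ be one of the three double covers, $n\geq 4$, and let $Z$ be its central subgroup of order two. Let $\nu$ be the least positive degree in which $H^*(G)\to H^*(Z)$ is non-zero. For the spinor groups the corresponding number was found by Quillen [Q2]; it is the dimension of the real spin representation. Here the answer is quite different.

**Theorem 6.1**

There is an absolute constant $c$ such that
$$2^{\lfloor n/4\rfloor}\ \le\ \nu\ \le\ c\,n^2\,2^{n/4}.$$
The largest degree of an element in a minimal generating set for $H^*(G)$ lies between $\nu$ and $\nu+\binom n2$. In the spectral sequence of the central extension, $d_{\nu/2+1}\ne0$ and $E_{\nu+1}=E_\infty$. ∎

The best upper bound we know of in the literature is of order $2^{n/2}$, and comes from applying Symonds' regularity theorem [Sy] to the spin representation. No other representation does essentially better. By a theorem of Wagner [W], the degree of any representation in which $Z$ acts by $-1$ is divisible by $2^{\lfloor (n-s-1)/2\rfloor}$, where $s$ is the number of ones in the binary expansion of $n$. So $Z$ is first seen in cohomology at roughly the square root of the degree in which it is first seen by Stiefel–Whitney classes.

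As for detection, the suggested extension is false for every $i\ge4$. In fact the examples in [AKMU] are the last ones.

**Theorem 3.1**

$H^*(G)$ is detected on elementary abelian subgroups if and only if $G$ is one of
$$2^+S_4,\quad 2^+S_5,\quad 2^-S_8,\quad 2^-S_9,\quad 2A_{10},\quad 2A_{11}. \qquad ∎$$

One might hope to repair this by allowing a few further groups, such as $\mathbb Z/4$ and $Q_8$, as direct factors of the detecting subgroups. No finite list will do.

**Theorem 2.3**

Let $n\ge12$ and $r=\lfloor n/4\rfloor$. Then $H^*(G)$ has non-zero nilpotent elements, and every family of subgroups which detects $H^*(G)$ has a member with $(\mathbb Z/4)^{r-3}$ as a section. ∎

What survives for all $n$ is detection up to a polynomial exponent. This holds for any double cover, and its proof requires no knowledge of the ring. Write $L(\Gamma)=\lim H^*(E)$ for the ring of compatible families of classes on the elementary abelian 2-subgroups of a finite group $\Gamma$.

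**Theorem 4.3**

Let $\Gamma$ be a finite group with a central subgroup $Z$ of order two such that $\Gamma/Z$ embeds in $O(n)$, $n\ge2$. Then the kernel $I$ of $H^*(\Gamma)\to L(\Gamma)$ satisfies $I^{2n^2}=0$. The image contains $f^M$ for every $f\in L(\Gamma)$, where $M$ is the least power of two with $M\ge256n^2$. ∎

That some exponents exist is Quillen's theorem [Q1]. His method, and its refinements in [HLS] and [MNN], give bounds in terms of a faithful representation of $\Gamma$, which for our groups has exponential dimension. The bounds above depend only on $\Gamma/Z$.

Theorem 4.3 reduces the upper bound in 6.1 to constructing one element of $L(G)$. The obvious candidate has degree about $2^{3n/8}$, the excess being caused by orbits of size eight. We remove it by using the non-split action of $L_3(2)$ on $2^4\subset 2A_8$. This step was suggested by the invariant $a_8$ of [AKMU, 1.2 and §4].

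This paper is organized as follows: §1 contains preliminaries; in §2 we find nilpotent classes in a centralizer; in §3 we prove the classification; in §4 we prove the quantitative form of Quillen's theorem; in §5 we construct the compatible family; and in §6 we deduce the degree bounds. A result on extraspecial groups is proved in an appendix.

Cohomology has coefficients in $\mathbb F_2$ unless others are shown.

## §1. PRELIMINARIES

Write $Z=\langle z\rangle$ and $H^*(Z)=\mathbb F_2[e]$. For $H\subset S_n$ let $\tilde H$ be its preimage in $2^\pm S_n$. In either cover $\tilde A_n=2A_n$. The extension classes of $2^+S_n$ and $2^-S_n$ are $w_2$ and $w_2+w_1^2$, where the $w_i$ are the Stiefel–Whitney classes of the permutation representation. The group called $2S_8$ in [AKMU] is $2^-S_8$. We use two standard consequences of Schur's presentations [Sch].

**(1.1)** Lifts of permutations with disjoint supports commute, unless both permutations are odd, in which case their commutator is $z$.

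**(1.2)** A product of $j>0$ disjoint transpositions lifts to involutions in $2^+S_n$ exactly when $j\equiv0,1 \pmod 4$, and in $2^-S_n$ exactly when $j\equiv0,3\pmod 4$.

By [Q1] the kernel of $H^*(\Gamma)\to L(\Gamma)$ is the ideal of nilpotent elements. Thus $H^*(\Gamma)$ is detected on elementary abelian subgroups exactly when it is reduced. The following consequence of Lannes' theory is well known.

**Lemma 1.3**:
Suppose $H^*(\Gamma)$ is detected on a family of subgroups $\mathcal K$. Let $E\subset\Gamma$ be an elementary abelian 2-subgroup with centralizer $C$. Then $H^*(C)$ is detected on the intersections of $C$ with conjugates of members of $\mathcal K$. In particular, if $H^*(\Gamma)$ is reduced then so is $H^*(C)$.

**Proof**:
Lannes' functor $T_E$ is exact. Moreover $T_EH^*(\Gamma)$ is naturally the product of the rings $H^*(C_\Gamma(\rho))$, over the conjugacy classes of homomorphisms $\rho:E\to\Gamma$ ([L], [HLS]). Apply $T_E$ to the injection $H^*(\Gamma)\to\prod H^*(K)$ and take the factor belonging to the inclusion of $E$. ∎

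## §2. A DIHEDRAL CENTRALIZER

In this section $n=4r+\delta$, with $r\ge3$ and $0\le\delta\le3$. Arrange $4r$ of the letters as the vertices of $r$ squares. Let $D_j\cong D_8$ be the symmetry group of the $j$-th square, let $\rho_j\in D_j$ be a 4-cycle, and put $\tau_j=\rho_j^2$.

Let $a_j\in H^1(D_j)$ be the sign of the permutation, and let $x_j,y_j$ be the first and second Stiefel–Whitney classes of the action of $D_j$ on the plane. Then
$$a_j^2=a_jx_j,\qquad Sq^1y_j=x_jy_j.$$
The permutation representation of $D_j$ has total Stiefel–Whitney class $(1+a_j+x_j)(1+x_j+y_j)$. Put
$$D=\{g\in D_1\times\dots\times D_r:\ x_1(g)=\dots=x_r(g)\},$$
and write $x\in H^1(D)$ for the common value of the $x_j$. The kernel of $x$ is $R=\langle\rho_1,\dots,\rho_r\rangle\cong(\mathbb Z/4)^r$. Let $R^+=R\cap A_n$.

**Lemma 2.1**:
Let $G$ be any of the three double covers. There is an elementary abelian subgroup of $G$ whose centralizer $C$ contains $\tilde R^+$ and admits a homomorphism $\varphi:C\to\tilde D$ which is the identity on $\tilde R^+$. Here $\tilde D$ is formed in one of the two groups $2^\pm S_n$.

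**Proof**:
Let $B$ be the group of products of an even number of the $\tau_j$. By (1.2), $\tilde B$ is elementary abelian. The group $B$ acts on the $j$-th square through a character, and since $r\ge3$ these characters are distinct and non-trivial. Hence the centralizer of $B$ in $S_n$ is $D_1\times\dots\times D_r\times S_\delta$.

Commutation with a lift of $\tau_j$ defines a homomorphism from this group to $Z$. It is trivial on $\rho_j$ and, by (1.1), on permutations of the other letters. By (1.1) again it is non-trivial on the two transpositions whose product is $\tau_j$. So it is $x_j$. It follows that the centralizer of $\tilde B$ in $2^\pm S_n$ is the preimage of $D\times S_\delta$.

If $\delta\le1$ we use $\tilde B$, and $\varphi$ is an inclusion. Now let $\delta\ge2$, and let $t\in S_\delta$ be a transposition.

For $G=2A_n$ we again use $\tilde B$. Then $C$ is the semidirect product of a normal subgroup of order 1 or 3 with the preimage of
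$$\{g: g\in D\text{ even}\}\cup\{gt: g\in D\text{ odd}\}.$$
This preimage is the extension of $D$ with class $w_2+w_1^2$, and we let $\varphi$ be the projection onto it.

For $G=2^+S_n$ put $t'=t$, and for $G=2^-S_n$ put $t'=\tau_1t$. A lift $\tilde t'$ is an involution by (1.2), and it commutes with $\tilde B$ and $\tilde R^+$. The centralizer of $\langle\tilde B,\tilde t'\rangle$ lies in the preimage of $D\times\langle t\rangle$. It is therefore $\langle\tilde t'\rangle\times C_1$ with $\tilde R^+\subset C_1\subset\tilde D$, and we let $\varphi$ be the projection to $C_1$. ∎

Put $y=y_1+\dots+y_r$ and
$$u=y\,a_1\cdots a_{r-3}\in H^{r-1}(\tilde D).$$

**Proposition 2.2**:

(a) $xu=0$, and $Sq^iu=0$ for all $i>0$. In particular $u^2=0$.

(b) $u$ restricts non-trivially to $\tilde R^+$.

(c) If $u$ restricts non-trivially to $H\subset\tilde D$, then $H\cap\tilde R$ maps onto $(\mathbb Z/4)^{r-3}$.

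**Proof**:
(a) By the Whitney formula, the extension class of $\tilde D$ is $y+Q$, where $Q$ is a quadratic form in $x,a_1,\dots,a_r$. Each of these variables $b$ satisfies $b^2=xb$. Hence $Sq(p)=(1+x)^kp$ for any homogeneous polynomial $p$ of degree $k$ in them. In particular $Sq^1Q=0$.

In $H^*(\tilde D)$ we have $y=Q$, and so
$$xy=Sq^1y=Sq^1Q=0.$$
Thus $xu=0$. Since $u=Qa_1\cdots a_{r-3}$, we get $Sq(u)=(1+x)^{r-1}u=u$.

(b) We have $R^+=R_0\times\langle\tau_r\rangle$, where $R_0\cong(\mathbb Z/4)^{r-1}$ is generated by the $\rho_j\rho_r^{-1}$. So $H^*(R^+)=H^*(R_0)[b]$, with $b$ dual to $\tau_r$. The classes $a_1,\dots,a_{r-1}$ are the exterior generators of $H^*(R_0)$, and $a_r$ is their sum.

On $R$ the class $y$ is the reduced first Chern class of the character sending every $\rho_j$ to $\sqrt{-1}$. This character is trivial on $R_0$ and non-trivial on $\tau_r$, so $y$ restricts to $b^2$. On $R$ we also have $Q=\sum_{i<j}a_ia_j$, and this restricts on $R^+$ to $Q_0=\sum_{i<j<r}a_ia_j$.

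The extension class $b^2+Q_0$ is not a zero divisor, and it is killed by $Sq^1$. So the spectral sequence for $\tilde R^+$ collapses at $E_3$, and $H^*(R^+)/(b^2+Q_0)$ embeds in $H^*(\tilde R^+)$. In particular $H^*(R_0)$ embeds. The restriction of $u$ is
$$Q_0\,a_1\cdots a_{r-3}=a_1\cdots a_{r-1}\ne0.$$

(c) Suppose that $a_1,\dots,a_{r-3}$ are linearly dependent on $H\cap\tilde R$. Then on $H$ one of them is a linear combination of the others and $x$. As $a_j^2=xa_j$, their product is a multiple of $x$, and $u|_H=0$ because $xy=0$.

So these classes are independent on $H\cap\tilde R$. The projection of $H\cap\tilde R$ to $\langle\rho_1,\dots,\rho_{r-3}\rangle$ is then onto modulo the Frattini subgroup, and hence onto. ∎

**Theorem 2.3**:
Let $n\ge12$ and $r=\lfloor n/4\rfloor$. Then $H^*(G)$ has non-zero nilpotent elements, and every family of subgroups which detects $H^*(G)$ has a member with $(\mathbb Z/4)^{r-3}$ as a section.

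**Proof**:
By 2.1 and 2.2, $\varphi^*u$ is a non-zero class of square zero in $H^*(C)$. The first assertion follows from 1.3.

Given a detecting family, 1.3 provides a subgroup $H\subset C$, conjugate into a member of the family, on which $\varphi^*u$ is non-zero. Apply 2.2(c) to $\varphi(H)$. ∎

A Sylow 2-subgroup of $G$ has order at most $2^n$, so the linear rate of growth in 2.3 is the largest possible.

## §3. THE DETECTION THEOREM

Only the groups with $n\le11$ remain to be considered.

**Theorem 3.1**:
$H^*(G)$ is detected on elementary abelian subgroups if and only if $G$ is one of $2^+S_4$, $2^+S_5$, $2^-S_8$, $2^-S_9$, $2A_{10}$, $2A_{11}$.

**Proof**:
The cohomology of $2^+S_4\cong GL_2(3)$ is detected on the diagonal matrices [Q4]. That of $2^-S_8$ is detected on elementary abelian subgroups by [AKMU, 5.4]. Each of the other four groups contains one of these two with odd index.

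For the converse, by 2.3 we may assume $n\le11$.

*The groups $2A_n$.* For $4\le n\le7$ the cohomology has an exterior generator in degree three [AKMU, 1.0]. By [AKMU, 3.3], $H^3(2A_8)$ is spanned by a non-zero nilpotent class.

Since $H^*(2A_9)$ embeds in $H^*(2A_8)$, for $n=9$ it suffices to show that $H^3(2A_9)\neq0$. The permutation representation of $2A_9$ is a spin representation, so $w_4$ is the reduction of an integral class. It is non-zero on the preimage of the regular $(\mathbb Z/2)^3\subset A_8$, which is split over $Z$ by (1.2). Thus $H^4(2A_9;\mathbb Z)$ has 2-torsion, and $H^3(2A_9)\ne0$.

*The groups $2^+S_n$, $6\le n\le11$.* By (1.1), a lift of a transposition has centralizer $\mathbb Z/2\times2A_{n-2}$. Here $4\le n-2\le9$, so 1.3 applies.

*The groups $2^-S_n$.* For $n=4,5$ the only involution is $z$, so the non-zero class $w_1$ is nilpotent.

For $n=6$ we use Schur's isomorphism $2^-S_6\cong2^+S_6$, induced by the outer automorphism of $S_6$. It shows that a lift of $(12)(34)(56)$ is an involution with centralizer $\mathbb Z/2\times2A_4$. This element has the same centralizer in $2^-S_7$, so 1.3 disposes of both groups.

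For $n=10,11$, the preimage of the regular $(\mathbb Z/2)^3\subset A_8$ has centralizer $(\mathbb Z/2)^3\times2^-S_{n-8}$. The second factor has the mod 2 cohomology of $\mathbb Z/4$, and 1.3 applies again. ∎

## §4. QUILLEN'S THEOREM FOR DOUBLE COVERS

We use Quillen's method of descent along a flag manifold, but with the flag manifold of the quotient group. The isotropy groups are then no longer elementary abelian. The following result, proved in the appendix, controls them uniformly.

**Proposition 4.1**:
Let $K$ be a finite group with a central subgroup $Z$ of order two such that $K/Z$ is an elementary abelian 2-group. Then

(a) the kernel of $H^*(K)\to L(K)$ has fourth power zero;

(b) the image contains $f^{64}$ for every $f\in L(K)$. ∎

The next lemma is a form of Kudo's transgression theorem. We write $X^s$ for the $s$-skeleton of $X$.

**Lemma 4.2**:
Let $X$ be a $\Gamma$-CW complex and let $\xi\in H^q_\Gamma(X^s)$. Then $\xi^2$ extends over $X^{2s}$.

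**Proof**:
Let $v=\delta\xi\in H^{q+1}_\Gamma(X^{2s},X^s)$. The obstruction to extending $\xi^2=Sq^q\xi$ is $Sq^qv$.

Put $A=X^s\times X^{2s}\cup X^{2s}\times X^s$, and consider the external Steenrod square
$$Pv\in H^{2q+2}_{\Gamma\times\mathbb Z/2}(X^{2s}\times X^{2s},A).$$
Let $\mathbb Z/2$ act antipodally on $S^1$, and let $t$ generate $H^1(S^1/\pm1)$. Under the diagonal map
$$S^1\times(X^{2s},X^s)\longrightarrow(X^{2s}\times X^{2s},A)$$
the class $Pv$ pulls back to $v^2+t\,Sq^qv$.

The source has dimension at most $2s+1$, and its isotropy groups are subgroups $K\subset\Gamma$. The cells of the target outside $A$ have dimension at least $2s+2$, so the $K$-fixed points of the target form a $(2s+1)$-connected pair. Hence the map can be deformed into $A$, equivariantly and relative to $S^1\times X^s$. Thus $Sq^qv=0$. ∎

**Theorem 4.3**:
Let $\Gamma$ be a finite group with a central subgroup $Z$ of order two such that $\Gamma/Z$ embeds in $O(n)$, $n\ge2$. Then the kernel $I$ of $H^*(\Gamma)\to L(\Gamma)$ satisfies $I^{2n^2}=0$. The image contains $f^M$ for every $f\in L(\Gamma)$, where $M$ is the least power of two with $M\ge256n^2$.

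**Proof**:
Let $\mathcal F$ be the family of subgroups whose image in $\Gamma/Z$ is an elementary abelian 2-group. Each member of $\mathcal F$ is elementary abelian or satisfies the hypothesis of 4.1.

Let $F$ be the manifold of complete flags in $\mathbb R^n$, of dimension $d=\binom n2$. Its isotropy groups lie in $\mathcal F$, and every member of $\mathcal F$ has a fixed point. Let $\pi$ denote the projection of the Borel construction of $F$ to $B\Gamma$. By the Leray–Hirsch theorem $\pi^*$ is injective, and there is a class $\tau\in H^d_\Gamma(F)$ with $\pi_!\tau=1$.

By 4.1(a), the ideal $I^4$ restricts to zero on every orbit in $F$. It therefore lies in the first step of the skeletal filtration of $H^*_\Gamma(F)$, which is multiplicative. So $I^{4(d+1)}=0$, and $4(d+1)\le2n^2$.

Now let $f\in L(\Gamma)$ be homogeneous. For $K\in\mathcal F$, choose by 4.1(b) a class in $H^*(K)$ mapping to $f^{64}|_K$, and let $\xi_K$ be its fourth power. By 4.1(a), $\xi_K$ does not depend on the choice. The $\xi_K$ are therefore compatible with inclusions and conjugations.

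Let $X$ be the universal $\Gamma$-CW complex for $\mathcal F$. Its $K$-fixed set is contractible for $K\in\mathcal F$ and empty otherwise. The $\xi_K$ define a class on $X^0$, and compatibility says that this class extends over $X^1$. Put $s=M/256$. By repeated use of 4.2, its $s$-th power extends over $X^s$.

The non-empty fixed sets of $X^s$ are $(s-1)$-connected, and $s\ge n^2\ge2d+1$. So there is an equivariant map $F\to X^s$, and its composites with the two projections $p_1,p_2:F\times F\to F$ are equivariantly homotopic. Pulling back gives $\eta\in H^*_\Gamma(F)$ with $p_1^*\eta=p_2^*\eta$. At a point fixed by $K$ it restricts to $\xi_K^s$. Now
$$\eta=p_{1!}(p_1^*\eta\cdot p_2^*\tau)=p_{1!}\,p_2^*(\eta\tau)=\pi^*\pi_!(\eta\tau).$$
Thus $\pi_!(\eta\tau)\in H^*(\Gamma)$ restricts to $\xi_K^s$ on every $K\in\mathcal F$, and so maps to $f^{256s}=f^M$. ∎

## §5. A COMPATIBLE FAMILY

In this section $G=2^\pm S_n$. We construct an element of $L(G)$, of degree $O(2^{n/4})$, which is non-zero on $Z$.

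Let $\mathbb K$ be the algebraic closure of $\mathbb F_2$. For an elementary abelian group $E$ put $E_{\mathbb K}=E\otimes\mathbb K$, written additively. We regard $H^*(E)$ as the ring of polynomial functions on $E_{\mathbb K}$ defined over $\mathbb F_2$. If $Z\subset E\subset G$ and $p\in E_{\mathbb K}$, put
$$\Lambda(p)=\{\lambda(p):\ \lambda\in E^*,\ \lambda(z)=1\}\subset\mathbb K.$$
This is a coset of a finite additive subgroup. It does not change when $E$ is enlarged. For $p,p'\in E_{\mathbb K}$ lying in subgroups which contain $Z$ and meet only in $Z$, we have $\Lambda(p+p')=\Lambda(p)+\Lambda(p')$.

A suitable power of the product of the elements of $\Lambda(p)$ is a compatible family, but its degree is too large. We will replace $\Lambda(p)$ by a smaller coset.

Call $V\subset S_n$ a *large regular subgroup* if it is elementary abelian of rank $i\ge3$, acts regularly on one orbit, and fixes the other letters. By (1.2), $\tilde V$ is elementary abelian. By (1.1) it commutes with the lifts of all permutations of the other letters.

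For $v\in V_{\mathbb K}$ write
$$\prod_{\mu\in V^*}(X+\mu(v))=X^{2^i}+c_1(v)X^{2^{i-1}}+c_2(v)X^{2^{i-2}}+\cdots+c_i(v)X,$$
so that the $c_j$ are the Dickson invariants. Let $P_v(X)$ be the sum of the first three terms, and let $T(v)$ be its set of roots. This is an additive group of order at most four.

If $v\in U_{\mathbb K}$ for a subgroup $U\subset V$, the product for $V$ is the $[V:U]$-th power of the product for $U$. This gives:

**(5.1)** If $U$ has rank at least three, then $T(v)$ is the same whether computed in $U$ or in $V$. If $U$ has rank at most two, then $T(v)=\{\mu(v):\mu\in U^*\}$.

Let $U$ be a proper subgroup of $V$ of rank at least three. Its transitive constituents $U_1,\dots,U_k$ are large regular subgroups, and $k=[V:U]$ is even. Choose $g_l\in\tilde V$ carrying the first orbit to the $l$-th. For $u\in U$ choose a lift $\tilde u_1\in\tilde U_1$ of its first component, and put
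$$s_U(u)=\prod_{l=1}^k g_l\,\tilde u_1\,g_l^{-1}.$$
The factors lie in the elementary abelian group $\tilde U_1\cdots\tilde U_k$. The product does not depend on the lift, because $k$ is even. It does not depend on the $g_l$, because $\tilde U$ centralizes $\tilde U_1$, and it does not depend on the numbering of the orbits. So $s_U$ is a splitting of $\tilde U\to U$, natural under conjugation.

**Lemma 5.2**:
If $V$ has rank at least four, there is a splitting $s:V\to\tilde V$, natural under conjugation, which restricts to $s_U$ for every such $U$.

**Proof**:
Forming the product in two stages shows that $s_U$ restricts to $s_{U'}$ when $U'\subset U$. So it suffices to consider hyperplanes.

For two hyperplanes $U,U'$, the difference of $s_U$ and $s_{U'}$ is a homomorphism $U\cap U'\to Z$. The normalizer of $V$ induces all of $GL(V)$. By naturality this homomorphism is therefore invariant under $GL(U\cap U')$, and since $U\cap U'$ has rank at least two, it is zero.

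Thus the $s_U$ define a function $s$ on $V$. It is a homomorphism because any two elements lie in a common hyperplane. ∎

**Lemma 5.3**:
There is a power of two $N$, independent of $n$, with the following property. Let $V$ be a large regular subgroup of rank $i$. To each $p\in\tilde V_{\mathbb K}$, with image $v\in V_{\mathbb K}$, one can assign a coset $\Sigma_V(p)$ of $T(v)$, naturally under conjugation, so that:

(a) $\Sigma_V(p+tz)=\Sigma_V(p)+t$ for $t\in\mathbb K$.

(b) $\Sigma_V(p)$ is the set of roots of a homogeneous polynomial $X^{4m}+\alpha(p)X^{2m}+\beta(p)X^m+\gamma(p)$, where $\alpha,\beta,\gamma\in H^*(\tilde V)$ and $m=2^{i-2}N$.

(c) If $p\in\tilde U_{\mathbb K}$, where $U\subset V$ has rank at most two, then $\Sigma_V(p)=\Lambda(p)$.

(d) Suppose $p\in\tilde U_{\mathbb K}$, where $U\subset V$ has rank at least three and constituents $U_1,\dots,U_k$. If $p=\sum p_l$ with $p_l\in(\tilde U_l)_{\mathbb K}$, then $\Sigma_V(p)=\sum_l\Sigma_{U_l}(p_l)$.

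**Proof**:
*Rank three.* An element of $G$ which acts trivially on $V$ lies over $V\times S_{n-8}$, and so acts trivially on $\tilde V$. Hence the normalizer acts on $\tilde V$ through $W=GL(V)\cong L_3(2)$. This action does not depend on $n$.

The group $W$ acts freely on the open set $c_3\ne0$ of $V_{\mathbb K}$. So the trace map to the $W$-invariants becomes surjective after inverting $c_3$. Thus
$$c_3^{N-1}=\operatorname{tr}(g)$$
for some power of two $N$ and some homogeneous $g\in H^*(V)$.

Choose $\epsilon\in\tilde V^*$ with $\epsilon(z)=1$. Each element of $W$ changes $\epsilon$ by an element of $V^*$, so the invariant $\phi=c_3\operatorname{tr}(g\epsilon^N)$ has the form
$$\phi=c_3^N\epsilon^N+c_3\psi,\qquad\psi\in H^*(V).$$
A second invariant is
$$\mathcal N=\prod_{\lambda(z)=1}\lambda=\epsilon^8+c_1\epsilon^4+c_2\epsilon^2+c_3\epsilon.$$
Define $\Sigma_V(p)$ to be the set of roots of
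$$P_v(X)^N+\mathcal N(p)^N+\phi(p)\;=\;P_v\big(X+\epsilon(p)\big)^N+c_3(v)\psi(v).$$

The left side shows that $\Sigma_V$ is invariant under the normalizer. We may therefore make the choices for one $V$ and transport them to its conjugates. The right side shows that $\Sigma_V(p)$ is a coset of $T(v)$ satisfying (a) and (b).

If $v$ lies in a proper subgroup then $c_3(v)=0$. In that case $\Sigma_V(p)=\epsilon(p)+T(v)$, and (c) follows from (5.1). There is nothing to prove in (d).

*Rank at least four.* Let $\epsilon\in\tilde V^*$ be the linear form with kernel $s(V)$, and put $\Sigma_V(p)=\epsilon(p)+T(v)$. This is the set of roots of $P_v(X+\epsilon(p))^N$. Properties (a) and (b) are clear, and (c) follows from (5.1).

For (d) we may assume $U\ne V$. By (a), adding a multiple of $z$ to any $p_l$ changes both sides equally, so we may assume that $p_l=g_lp_1g_l^{-1}$ for all $l$. Then $p=s(v)$ by 5.2, and the left side is $T(v)$. By naturality and (5.1), the right side is the sum of an even number of copies of one coset of $T(v)$. This is also $T(v)$. ∎

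**Proposition 5.4**:
There is an element $f\in L(G)$, of degree $q\le3N\,2^{n/4}$, with $f|_Z=e^q$.

**Proof**:
It suffices to define $f$ on the elementary abelian subgroups $E$ which contain $Z$. Let $V_1,\dots,V_k$ be the constituents of $E/Z$ on its orbits of size at least eight. Let $E'$ be the preimage in $G$ of the projection of $E/Z$ to the remaining orbits.

The $\tilde V_j$ are elementary abelian and commute with $E'$. It follows that $E'$ is elementary abelian, and that $E$ lies in the elementary abelian group $E'\tilde V_1\cdots\tilde V_k$. Write $p\in E_{\mathbb K}$ as $p'+p_1+\dots+p_k$ accordingly, and put
$$\Sigma(p)=\Lambda(p')+\Sigma_{V_1}(p_1)+\dots+\Sigma_{V_k}(p_k).$$
By 5.3(a) this coset does not depend on the decomposition.

Nor does it change if $E$ is replaced by a subgroup $E_1\supset Z$ with $p\in(E_1)_{\mathbb K}$. Indeed, let $U$ be the image of $E_1$ in $V_j$. If $U$ has rank at most two, its orbits join the small orbits, and 5.3(c) absorbs the $j$-th term into the first. If $U$ has rank at least three, 5.3(d) replaces the $j$-th term by the terms for the orbits of $U$. The coset $\Sigma(p)$ is also natural under conjugation.

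Next we produce a polynomial. Choose the decomposition of $p$ to be linear over $\mathbb F_2$. Let $i$ be the largest rank of a $V_j$ and put $m=2^{i-2}N$; if $k=0$ put $m=1$. By 5.3(b) there are polynomials
$$F_j(Y)=Y^4+\alpha_jY^2+\beta_jY+\gamma_j$$
over $H^*(E)$ whose roots at $p$ are the $m$-th powers of the elements of $\Sigma_{V_j}(p_j)$. These roots have equal multiplicities, since $F_j$ is an additive polynomial plus a constant. Form
$$f_E(p)=\prod_{\lambda}\ \prod_{Y_1,\dots,Y_k}\big(\lambda(p')^m+Y_1+\dots+Y_k\big).$$
Here $\lambda$ runs over the linear forms on $E'$ with $\lambda(z)=1$, and $Y_j$ runs over the four roots of $F_j$.

This expression is symmetric in the roots of each $F_j$, so $f_E\in H^*(E)$. Its degree is the power of two $q_E=|E'/Z|\,4^km$. Every element of $\Sigma(p)$ occurs equally often in the product, so
$$f_E(p)=\prod_{\sigma\in\Sigma(p)}\sigma^{\,q_E/|\Sigma(p)|}.$$
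Let $q$ be the largest of the $q_E$. The last formula shows that the classes $f_E^{q/q_E}$ are compatible, and that their value on $Z$ is $e^q$.

It remains to bound $q_E$. Suppose the small orbits contain $n'$ letters and the large ones contain $n''=n-n'$. Let $V'$ be the product of the constituents on the small orbits. It has rank at most $n'/2$.

By (1.2) each factor of rank two in $V'$ lifts to $Q_8$, and by (1.1) it is orthogonal to the other factors for the commutator form. Lifts of distinct transpositions in $V'$ anticommute. So the radical of the form has dimension at most one. As $E'/Z$ is isotropic,
$$|E'/Z|\le\sqrt2\cdot2^{n'/4}.$$

If $k>0$, each large orbit contributes at least 2 to $n''/4$, and the largest contributes $2^{i-2}\ge i-1$. Hence $2^{n''/4}\ge4^k2^{i-3}$. In all cases $4^km\le2N\,2^{n''/4}$, and so $q_E\le3N\,2^{n/4}$. ∎

## §6. THE DEGREES OF THE GENERATORS

We can now prove the main result. The image of $H^*(G)\to H^*(Z)$ is a sub-Hopf algebra of $\mathbb F_2[e]$ (see [BH]). It is therefore $\mathbb F_2[e^\nu]$, and $\nu$ is a power of two.

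**Theorem 6.1**:
There is an absolute constant $c$ such that, for $n\ge4$ and each of the three double covers $G$,
$$2^{\lfloor n/4\rfloor}\le\nu\le c\,n^2\,2^{n/4}.$$
The largest degree of an element in a minimal generating set for $H^*(G)$ lies between $\nu$ and $\nu+\binom n2$. In the spectral sequence of the central extension, $d_{\nu/2+1}\ne0$ and $E_{\nu+1}=E_\infty$.

**Proof**:
Apply 4.3 to the family $f$ of 5.4 and the permutation representation. We obtain a class in $H^*(2^\pm S_n)$ which restricts to $e^{qM}$, where $M<512n^2$. It can also be restricted to $2A_n$. This gives the upper bound, with $c=1536N$.

For the lower bound put $r=\lfloor n/4\rfloor$, and take $r$ regular four-groups in $A_n$ with disjoint supports. The preimage of their product is a central product of $r$ copies of $Q_8$, an extraspecial group of order $2^{2r+1}$. By [Q2], its cohomology restricts trivially to the center in positive degrees below $2^r$.

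Let $\zeta\in H^\nu(G)$ restrict to $e^\nu$. Then $e^\nu$ is a permanent cycle in the spectral sequence with $E_2=H^*(G/Z)\otimes\mathbb F_2[e]$. The spectral sequence is thus the direct sum of its first $\nu$ rows and their translates by powers of $e^\nu$. So $d_j=0$ for $j>\nu$. The class $e^{\nu/2}$ is transgressive and does not survive, so $d_{\nu/2+1}\ne0$.

The same spectral sequence shows that $H^*(G)$ is finite over the subring generated by $\zeta,w_1,\dots,w_n$. Symonds [Sy] proved that the cohomology of a finite group has regularity zero. In consequence, if it is finite over the subring generated by homogeneous classes of degrees $n_1,\dots,n_k$, then it is generated as a module over that subring in degrees at most $\sum(n_j-1)$. Here this sum is $\nu-1+\binom n2$, which gives the upper bound for the generators.

Finally, some generator must restrict non-trivially to $Z$, and so has degree at least $\nu$. ∎

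**Remark**: We have not determined the rings $H^*(G)$ for $n\ge12$, and we do not know whether the factor $n^2$ in 6.1 can be removed. Nor do our methods compute the depth, which is the form in which [AKMU] posed the question about independent methods. Depth cannot in general be recovered from the dimensions of the associated primes, by the recent counterexample [D] to Carlson's conjecture, so a separate argument will be needed.

## APPENDIX

We prove Proposition 4.1. Let $V=K/Z$, and let $\kappa$ be the quadratic form on $V$ given by squaring in $K$. The elementary abelian subgroups containing $Z$ are the preimages $\tilde U$ of the *singular* subspaces $U$, those on which $\kappa$ vanishes.

If $K=K_0\times E_0$ with $E_0$ elementary abelian, then $H^*(K)$ and $L(K)$ are obtained from those of $K_0$ by tensoring with $H^*(E_0)$. So we may assume that $\kappa$ is non-zero on every non-zero vector in the radical of its bilinear form.

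All maximal singular subspaces $U$ have the same index $2^h$. The quotient $U^\perp/U$ is anisotropic, and so has order at most four. Quillen [Q2] proved that
$$H^*(K)=A[\zeta],\qquad A=H^*(V)/J.$$
Here $J$ is generated by a regular sequence whose zero set $X$ is the union of the singular subspaces. The polynomial variable $\zeta$ is the top Stiefel–Whitney class of a real representation of dimension $2^h$ in which $z$ acts by $-1$. In particular $A$ and $H^*(K)$ are Cohen–Macaulay.

**Proof of 4.1(a)**:
Carlson's theorem [C] says that a cohomology ring of depth $s$ is detected on the centralizers of the elementary abelian subgroups of rank $s$. So $H^*(K)$ is detected on the preimages of the subspaces $U^\perp$, for $U$ maximal singular. Each of these is the product of an elementary abelian group with $\mathbb Z/2$, $\mathbb Z/4$ or $Q_8$. In the cohomology of such a group, the ideal of nilpotent elements has fourth power zero. ∎

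For (b) we need a lemma. A *piecewise polynomial* on $X$ is a compatible family of polynomials on the singular subspaces.

**Lemma A1**:
If $g$ is a piecewise polynomial on $X$, then $g^{16}$ is the restriction of a polynomial on $V$.

**Proof**:
Let $Y\subset X$ be the union of the singular subspaces of codimension at least two in $X$. We claim that near each point of $X\setminus Y$, the function $g^4$ is the restriction of a polynomial. This is clear at a point lying in only one component.

Otherwise the point lies in a singular subspace $U_1$ of codimension one, and in no smaller one. Write $U_1^\perp=U_1\oplus V_0$. The components through the point are the spaces $U_1\oplus\ell$, where $\ell$ is a singular line in $V_0$. The space $V_0$ has Witt index one and dimension at most four, so there are two, three or five such lines.

Extend the projections of $U_1^\perp$ onto $U_1$ and $V_0$ to linear maps on $V$. After subtracting a polynomial pulled back from $U_1$, we may assume that $g$ vanishes on $U_1$. Its restriction to $U_1\oplus\ell$ is then $t_\ell g_\ell$, where $t_\ell$ is the coordinate on $\ell$ and $g_\ell$ is a polynomial, which we extend to $V$.

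There is a product $h_\ell$ of four linear forms on $V_0$ which equals $t_\ell^4$ on $\ell$ and vanishes on the other singular lines. Then $g^4=\sum_\ell h_\ell g_\ell^4$ on the components in question. This proves the claim.

These local polynomials define sections of the structure sheaf of $\operatorname{Spec}A$ on an open cover of the complement of $Y$. On overlaps they differ by nilpotent elements, so by 4.1(a) their fourth powers agree. The fourth powers therefore define a section on the complement of $Y$.

Since $A$ is Cohen–Macaulay and $Y$ has codimension at least two, this section extends to an element of $A$. It agrees with $g^{16}$ on a dense subset of $X$, and hence on all of $X$. ∎

**Proof of 4.1(b)**:
Let $f\in L(K)$, and let $U$ be a maximal singular subspace. As $U$ meets the radical trivially, conjugation by $K$ induces every automorphism of $\tilde U$ which is trivial on $Z$ and on $U$. Hence
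$$f|_{\tilde U}\in H^*(U)[\mathcal N],\qquad \mathcal N=\prod_{\lambda(z)=1}\lambda.$$
For the same reason, all the characters $\lambda$ with $\lambda(z)=1$ occur with equal multiplicity in the representation defining $\zeta$. This multiplicity is $[U^\perp:U]$, so $\zeta|_{\tilde U}$ is $\mathcal N$, $\mathcal N^2$ or $\mathcal N^4$. We can therefore write
$$f^4|_{\tilde U}=\sum_jg_{j,U}\,\zeta^j,\qquad g_{j,U}\in H^*(U).$$

On the preimage of any singular subspace $U'$, the class $\zeta$ is transcendental over $H^*(U')$. So for each $j$ the $g_{j,U}$ agree on intersections, and form a piecewise polynomial $g_j$. By A1,
$$f^{64}=\sum_jg_j^{16}\zeta^{16j}$$
lies in the image of $H^*(K)$. ∎
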